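\documentclass[10pt]{amsart}

\usepackage{mathrsfs,amssymb}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\Coh}{\textnormal{Coh}}
\newcommand{\Ext}{\textnormal{Ext}}
\newcommand{\sHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\Ap}{\mathcal{A}^p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}

\begin{document}

\title{A Direct Proof of Completeness for the PT Heart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lo's theorem that, on a smooth projective three-fold, every object of the heart $\langle \Coh_{\leq 1}, \Coh_{\geq 2}[1]\rangle$ over the fraction field of a discrete valuation ring extends to a flat family over the ring. The extension is an explicit two-term complex, obtained by intersecting a sheaf with a lattice. We also shorten one step in the proof of boundedness for PT-semistable objects.
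\end{abstract}

\maketitle

\section{Introduction}

This note revisits the two results of \cite{Lo} that underlie the construction of moduli of PT-semistable objects on a three-fold.

Our main purpose is a new proof of Theorem \ref{theorem-completeness}, the valuative criterion for completeness for the heart $\Ap=\langle \Coh_{\leq 1}, \Coh_{\geq 2}[1]\rangle$, which is \cite[Theorem 4.7]{Lo}. The original proof takes a Harder-Narasimhan filtration for polynomial stability \cite{Bayer} and describes its factors. It extends these using semistable reduction for sheaves and \cite[Proposition 6]{Langton}, and reassembles them by lifting extension classes in the derived category. Stability can be removed from that argument by filtering by dimension of support instead. One must then still lift the extension classes, and still know that a pure sheaf has a pure flat limit. The latter is proved by a terminating sequence of elementary modifications (as in \cite[Proposition 3.3]{Toma}), or by a coherence theorem for pushforwards across codimension two (as in the proof of \cite[Theorem 10]{Kollar}). The general extension results of \cite{AP} assume a Noetherian heart, which $\Ap$ is not.

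The proof below needs none of these tools. We represent the object by a map of sheaves $s:A\to B$, and embed $A$ in $G_K\oplus B$, where $G$ is a sum of twists of $\OO$ and of the structure sheaf of one hypersurface. Intersecting $A$ with a lattice in $G_K\oplus B$ then gives the extension. The point is that a hypersurface has an obvious pure limit, found by clearing denominators in its equation. The only inputs are Serre's theorem on global generation, the structure of modules over a principal ideal domain, and the constancy of Hilbert polynomials in flat families.

Some of the ingredients are familiar. Intersecting with a lattice is how Grothendieck proves that the quot scheme is proper \cite{Gro}, and it is also the idea of \cite[Proposition 6]{Langton}. Lemma \ref{lemma-embedding} adapts the usual embedding of a torsion-free sheaf into a sum of line bundles. Rescaling by the uniformiser to gain surjectivity occurs in Construction A of \cite{Lo}.

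The other result of \cite{Lo}, boundedness, is Proposition \ref{pro-boundedness}. Here we claim less: we follow Lo's outline, we rely as he does on boundedness for semistable sheaves, and only the passage from sheaves to complexes is shorter. Section \ref{section-completeness} does not use Section \ref{section-boundedness}.

\subsection{Notation}

We fix a smooth projective three-fold $X$, with a very ample line bundle $\OO(1)$, over an algebraically closed field $k$ of characteristic $0$. Let $R$ be any discrete valuation ring containing $k$. Its uniformiser is $\pi$, its fraction field is $K$, and its residue field is $\kappa$. The base changes of $X$ are related by the immersions
\[
 j: X_K\hookrightarrow X_R, \qquad \iota : X_\kappa\hookrightarrow X_R .
\]
Both $X_K$ and $X_\kappa$ are smooth and integral. For a sheaf $M$ on $X_R$ we put $M_K=j^\ast M$ and $M_\kappa=\iota^\ast M$.

Let $Y$ be one of $X$, $X_K$, $X_\kappa$. Then $\Coh_{\leq 1}(Y)$ consists of the coherent sheaves of dimension at most $1$, and $\Coh_{\geq 2}(Y)$ of those with no nonzero subsheaf in $\Coh_{\leq 1}(Y)$. An object $E\in D^b(Y)$ lies in $\Ap(Y)$ when
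\[
 H^{-1}(E)\in\Coh_{\geq 2}(Y),\qquad H^0(E)\in\Coh_{\leq 1}(Y),\qquad H^i(E)=0 \text{ for } i\neq -1,0 .
\]
Two-term complexes are placed in degrees $-1$ and $0$.

\section{Background}

We recall three elementary facts about lattices. Through $j_\ast$, we regard a quasi-coherent sheaf on $X_K$ as one on $X_R$ on which $\pi$ is invertible. Thus $M_K=M[1/\pi]$, and $M$ is $R$-flat exactly when $M\to M_K$ is injective. A \textit{lattice} in a coherent sheaf $F$ on $X_K$ is a coherent $\OO_{X_R}$-submodule $M\subset F$ with $M_K=F$. In particular, lattices are $R$-flat.

\begin{enumerate}
\item[(L1)] \textit{Every $F$ has a lattice.} Take the image of $\OO_{X_R}(-m)^{\oplus N}$ under a surjection $\OO_{X_K}(-m)^{\oplus N}\twoheadrightarrow F$.
\item[(L2)] \textit{If $M$ is a lattice in $F$, then $\dim M_\kappa=\dim F$.} By flatness, the two sheaves have the same Hilbert polynomial \cite[Proposition 2.1.2]{HL}.
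\item[(L3)] \textit{Let $M$ be a lattice in $F$, let $F'\subset F$ be a coherent subsheaf on $X_K$, and put $M'=M\cap F'$. Then $M'$ and $M/M'$ are lattices in $F'$ and $F/F'$, and $M'_\kappa\to M_\kappa$ is injective.} Indeed, $M'$ and $M/M'$ are the kernel and image of $M\to F/F'$. So they are coherent, and inverting $\pi$ gives $F'$ and $F/F'$. The last claim holds because $M/M'$ is $R$-flat.
\end{enumerate}

\section{Completeness of the Heart}\label{section-completeness}

We first show that, away from a curve, any sheaf embeds in one that visibly has a good limit.

\begin{lemma}\label{lemma-embedding}
Let $A$ be a coherent sheaf on $X_K$. There are an $R$-flat coherent sheaf $G$ on $X_R$ and a morphism $u:A\to G_K$ such that $G_\kappa\in\Coh_{\geq 2}(X_\kappa)$ and $\ker u\in\Coh_{\leq 1}(X_K)$.
\end{lemma}

\begin{proof}
The torsion subsheaf of $A$ has nonzero annihilator, so it is killed by a nonzero section $f$ of $\OO_{X_K}(m)$ for some $m>0$. After multiplication by a power of $\pi$, the section $f$ is defined over $R$ and is nonzero modulo $\pi$. Let $D\subset X_R$ be its zero scheme. Since $X_\kappa$ is integral, $f$ is a nonzerodivisor modulo $\pi$. Hence $\OO_D$ is $R$-flat, and $D_\kappa$ is a Cartier divisor on a smooth three-fold, so it has no embedded points. Therefore
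\[
 C:=\OO_{X_R}\oplus\OO_D
\]
is $R$-flat, with $C_\kappa\in\Coh_{\geq 2}(X_\kappa)$. Choose $t$ so that $\sHom(A,C_K(t))$ is generated by global sections $u_1,\dots,u_N$, and set
\[
 G:=C(t)^{\oplus N},\qquad u:=(u_1,\dots,u_N):A\to G_K .
\]

We must show that $u$ is injective at each point $x\in X_K$ of codimension at most $1$. The local ring $\Lambda$ at $x$ is a field or a discrete valuation ring. So $A_x$ is a direct sum of modules of the form $\Lambda$, or $\Lambda/(a)$ with $a$ dividing $f$. Each of these embeds in $C_K(t)_x\cong\Lambda\oplus\Lambda/(f)$. Thus no nonzero element of $A_x$ is killed by all homomorphisms $A_x\to C_K(t)_x$. These homomorphisms are the $\Lambda$-linear combinations of the germs of the $u_i$, so $u_x$ is injective.
\end{proof}

\begin{theorem}[Completeness of the heart]\label{theorem-completeness}
For every $E\in\Ap(X_K)$ there is an $I\in D^b(X_R)$ with $j^\ast I\cong E$ and $L\iota^\ast I\in\Ap(X_\kappa)$.
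\end{theorem}

\begin{proof}
By truncation, $E$ is isomorphic to a complex of coherent sheaves $[A\overset{s}{\to}B]$. Take $u:A\to G_K$ as in Lemma \ref{lemma-embedding}. Since $\ker u\in\Coh_{\leq 1}(X_K)$ and $\ker s\in\Coh_{\geq 2}(X_K)$, we have $\ker u\cap\ker s=0$. Hence
\[
 (\pi^n u,s):A\longrightarrow G_K\oplus B
\]
is injective for each $n\geq 0$. Choose a lattice $M$ in $B$ by (L1), and let $A_n\subset A$ be the preimage of the lattice $G\oplus M$ under this injection. By (L3), $A_n$ is a lattice in $A$. So the complex of $R$-flat sheaves
\[
 I_n:=[A_n\overset{s}{\to}M]
\]
satisfies $j^\ast I_n\cong E$ and $L\iota^\ast I_n\cong[(A_n)_\kappa\to M_\kappa]$. We check that the latter lies in $\Ap(X_\kappa)$ for $n\gg0$.

\smallskip
\noindent\textit{Degree $-1$.} By (L3), the map $(A_n)_\kappa\to G_\kappa\oplus M_\kappa$ is injective. The kernel of its second component is $H^{-1}(L\iota^\ast I_n)$. This sheaf therefore embeds in $G_\kappa$, and so lies in $\Coh_{\geq 2}(X_\kappa)$.

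\smallskip
\noindent\textit{Degree $0$.} Since $G_K=\bigcup_n\pi^{-n}G$, the $A_n$ form an increasing chain with union $s^{-1}(M)$. Their images $s(A_n)$ form an increasing chain in $M$ with union $M\cap s(A)$. As $M$ is Noetherian, $s(A_n)=M\cap s(A)$ for $n\gg0$. For such $n$, (L3) shows that $H^0(I_n)=M/(M\cap s(A))$ is a lattice in $B/s(A)=H^0(E)$. By (L2), the sheaf $H^0(L\iota^\ast I_n)=H^0(I_n)_\kappa$ lies in $\Coh_{\leq 1}(X_\kappa)$.
\end{proof}

\noindent\textit{Remark.} For $n\gg 0$ the cohomology sheaves of $I_n$ are $R$-flat: one is a subsheaf of $A_n$ and the other is a lattice. The argument also gives \cite[Theorem 4.1]{Lo}, with two terms in place of three. There $H^{-1}(E)$ is torsion-free, and we simply take $C=\OO_{X_R}$ in Lemma \ref{lemma-embedding}. Then $\ker u$ is torsion, so it again meets $\ker s$ trivially. The proof shows that $H^{-1}(L\iota^\ast I_n)$ is torsion-free, and that $H^0(L\iota^\ast I_n)$ has the same dimension as $H^0(E)$.

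\smallskip
\noindent\textit{Remark.} Neither the characteristic nor the dimension played a role. The same proof applies to any smooth projective variety over an algebraically closed field, for the heart obtained by tilting at the sheaves supported in codimension at least $2$.

\section{Boundedness of PT-Semistable Objects}\label{section-boundedness}

\subsection{PT-Stability and Slopes}

Following \cite{Bayer, Lo}, fix a real ample class $H$, a class $U=1+U_1+U_2+U_3$ with $U_i\in A^i(X)_{\mathbb R}$, and nonzero complex numbers $\rho_i$ whose phases satisfy
\begin{equation}\label{eq-phases}
 1\geq\phi(-\rho_2)>\phi(\rho_0)>\phi(-\rho_3)>\phi(\rho_1)>0 .
\end{equation}
Put $a_i(E)=\int_X H^i\cdot ch(E)\cdot U$ and $Z(E)(m)=\sum_{i=0}^3\rho_i\,a_i(E)\,m^i$. A nonzero $E\in\Ap(X)$ is \textit{PT-semistable} if every nonzero subobject $E'$ has $\phi(Z(E')(m))\leq\phi(Z(E)(m))$ for $m\gg0$. Equivalently, nonzero quotients satisfy the opposite inequality.

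Let $E\in\Ap(X)$ have support of dimension $e$. As $m\to\infty$, its phase tends to $\phi(\rho_e)$ if $e\leq1$, and to $\phi(-\rho_e)$ if $e\geq2$. For an object or a sheaf of dimension $e\geq 1$, define the slope $\nu=a_{e-1}/a_e$. Then
\[
 Z(E)(m)=\rho_e\,a_e(E)\,m^e\Bigl(1+\frac{\rho_{e-1}}{\rho_e}\,\frac{\nu(E)}{m}+O(m^{-2})\Bigr),
\]
and $\rho_{e-1}/\rho_e$ has positive imaginary part by \eqref{eq-phases}. So among objects of dimension $e$, a strictly larger slope gives a strictly larger phase for $m\gg0$.

We call a sheaf $F$ \textit{$\nu$-semistable} if it is pure and $\nu(F')\leq\nu(F)$ for all nonzero $F'\subset F$. It suffices to test saturated $F'$.

\begin{lemma}\label{lemma-shape}
Let $E$ be PT-semistable of dimension $e$. If $e=1$ or $2$, then $E$ is a $\nu$-semistable sheaf up to shift. If $e=3$, then $H^{-1}(E)$ is $\nu$-semistable and $H^0(E)$ has finite length.
\end{lemma}

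\begin{proof}
If $e=1$, then $E$ is a sheaf and all its subsheaves are subobjects. It is pure because $\phi(\rho_0)>\phi(\rho_1)$, and the slope inequality follows from the phase inequality.

Let $e\geq2$ and $F=H^{-1}(E)$. Since $H^0(E)$ is a quotient of $E$, \eqref{eq-phases} forces it to vanish if $e=2$, and to have finite length if $e=3$. In both cases $\nu(F)=\nu(E)$. Whenever $F/F'\in\Coh_{\geq 2}(X)$, the object $F'[1]$ is a subobject of $E$. For $e=3$ this excludes torsion in $F$, because $\phi(-\rho_2)>\phi(-\rho_3)$. So $F$ is pure in both cases, and taking $F'$ saturated gives the slope inequality.
\end{proof}

\subsection{Bounded Sets of Sheaves}

A set of sheaves on $X$ is \textit{bounded} if its members occur among the fibres over closed points of one coherent sheaf on $X\times S$, with $S$ of finite type over $k$. Sheaves of bounded finite length form a bounded set. Boundedness is preserved by finite unions, kernels and extensions \cite[Proposition 1.2]{Gro}. We use the following known result.

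\begin{theorem}[\cite{HL, GRT, PRT}]\label{theorem-sheaves}
The $\nu$-semistable sheaves with a given numerical Chern character form a bounded set.
\end{theorem}

To match this with the references, replace $U$ by the Todd class. This changes the slopes of $e$-dimensional sheaves by a uniformly bounded amount, because $cH\pm(U_1-td_1(X))$ is ample for $c\gg0$. For $e=3$ it changes them by a constant. The statements cited are then as follows.
\begin{itemize}
\item For rational $H$, pure sheaves with a fixed Hilbert polynomial and a fixed upper bound on the slopes of their subsheaves form a bounded set (Maruyama and Simpson; see \cite[Theorem 3.3.7]{HL}). This also covers $e=1$ for real $H$, since the degrees of curves with respect to $H$ and $\OO(1)$ have bounded ratios.
\item For real $H$, pure $2$-dimensional sheaves of a fixed numerical class, with a fixed lower bound on the slopes of their pure $2$-dimensional quotients, form a bounded set \cite[Theorem 3.2]{PRT}.
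\item For real $H$, torsion-free sheaves of a fixed topological type that are slope-semistable for the curve class $H^2$ form a bounded set \cite[Theorem 6.8]{GRT}.
\end{itemize}

\subsection{From Sheaves to Complexes}

The next statement is \cite[Proposition 3.4]{Lo}. Where Lo dualises $H^{-1}(E)$ and factors a Yoneda class, we lift generators of $H^0(E)$ to $E$.

\begin{pro}\label{pro-boundedness}
For each Chern character there is a bounded set of sheaves such that every PT-semistable $E\in\Ap(X)$ with that Chern character is isomorphic to a two-term complex with both terms in the set.
\end{pro}

\begin{proof}
Objects of dimension $0$ are sheaves of fixed length. Those of dimension $1$ or $2$ are covered by Lemma \ref{lemma-shape} and Theorem \ref{theorem-sheaves}. So let $E$ have dimension $3$. Put $F=H^{-1}(E)$ and $Q=H^0(E)$, and let $\ell$ be the length of $Q$.

Choose a subsheaf $F'\subset F$ of colength $\ell$ (a standard device; compare \cite[(10.2)]{Kollar}). It is $\nu$-semistable with numerical Chern character $-ch(E)$, so the sheaves $F'$ form a bounded set. Fix $t$ with $\nu(\OO_X(t))>\nu(E)$. Semistability gives $H^0(X,F(-t))=0$, whence $\ell\leq h^1(X,F'(-t))$. Thus $\ell$ is bounded, and so are the sheaves $Q$ and $F$.

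Now fix $m$ with $H^2(X,F(m))=0$ for all these $F$, and choose a surjection $V:=\OO_X(-m)^{\oplus\ell}\twoheadrightarrow Q$. Since $\Ext^2(V,F)=0$, it lifts to a morphism $V\to E$. Complete this to an exact triangle $A\to V\to E\to A[1]$. The cohomology sequence shows that $A$ is a sheaf, and that it is an extension
\[
 0\to F\to A\to\ker(V\to Q)\to0 .
\]
Hence $E\cong[A\to V]$, where $A$ and $V$ range over bounded sets.
\end{proof}

\end{document}
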